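\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\caplog}{cap}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{An elementary solution to Erd\H{o}s Problem \#1040}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\C$ be a compact set of capacity at least one. We give a
short proof that the set $\{|p|<1\}$ can have arbitrarily small area
when $p$ is a monic polynomial with all its zeros in $K$. The
capacity-one case is a recent theorem of Tzachristas, who used balayage
and a perturbation of the equilibrium measure. Our argument needs no
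potential theory. The zeros of $p$ are weighted Fekete points, the
weight comes from Runge's theorem and the pigeonhole principle, and
Lagrange interpolation bounds the area. The same proof shows that the
least area in degree $n$ tends to zero uniformly over all closed sets
of transfinite diameter at least one.
\end{abstract}

\section{Introduction and statement of the result}

Let $m$ denote area in the plane. Given a nonempty set $F\subset\C$, put
\[
 A_n(F)=\inf_{z_1,\ldots,z_n\in F}
 m\Bigl\{z\in\C:\prod_{j=1}^n|z-z_j|<1\Bigr\},
 \qquad
 \vartheta(F)=\inf_{n\ge1}A_n(F).
\]
We write $\caplog(K)$ for the logarithmic capacity of a compact set
$K$, which is the same as its transfinite diameter.

In 1958, Erd\H{o}s, Herzog, and Piranian \cite[Problem~4]{EHP1958}
asked whether $\vartheta(F)=0$ for all closed infinite sets $F$ of
transfinite diameter at least one. This is the vanishing question in
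Erd\H{o}s Problem~1040. The other part of the problem, whether the
transfinite diameter determines $\vartheta$, has a negative answer;
see \cite[Section~2]{GR2026}.

The unit circle was treated already in \cite[Theorem~4]{EHP1958}, and
quantitatively by Wagner \cite{Wagner1988}. Krishnapur, Lundberg, and
Ramachandran \cite[Theorem~6]{KLR2025} obtained vanishing for
capacity-one closures of bounded open sets with $C^2$ boundary. Ghosh
and Ramachandran \cite[Theorem~3.1]{GR2026} settled all compact sets
of capacity greater than one, using Fekete polynomials. Finally,
Tzachristas \cite[Theorem~1.1]{Tz2026} settled all compact sets of
capacity one. He constructs a harmonic polynomial by a Hahn--Banach
argument, represents it as a potential by averaging harmonic measures,
and discretizes the resulting perturbation of the equilibrium measure.
We give a simpler proof of his theorem, in a slightly stronger form.

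\begin{theorem}\label{thm:main}
Let $a,r>0$. There is an integer $n_0=n_0(a,r)$ with the following
property. If $K\subset\{|z|\le r\}$ is compact, $\caplog(K)\ge1$, and
$n\ge n_0$, then there are distinct points $z_1,\ldots,z_n\in K$ for
which $p(z)=\prod_{j=1}^n(z-z_j)$ satisfies
\[
 m\{z\in\C:|p(z)|\le1\}<a.
\]
In particular, $\vartheta(K)=0$ for every compact set $K$ of capacity
one.
\end{theorem}

The proof builds on the Fekete-point argument of
\cite[Theorem~3.1]{GR2026}. Ordinary Fekete points do not suffice at
capacity one: on the unit circle they give $z^n-1$, and the area of
$\{|z^n-1|<1\}$ stays bounded away from zero. We therefore introduce a
weight, in two steps. First, we find polynomials $Q_1,\ldots,Q_N$, each
large on most of a square containing $K$, whose product has modulus at
most one on the square. Second, we show that Fekete points with weight
$|Q|^{-1}$ give a polynomial $p$ that is essentially as large as $Q$,
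unless some monic polynomial is smaller than $Q$ throughout $K$. The
bound on the product prevents this exception from occurring for all of
$Q_1^s,\ldots,Q_N^s$ at once.

Sections~\ref{sec:weights}--\ref{sec:proof} contain the whole proof.
Section~\ref{sec:closed} extends the result to unbounded sets.

\section{Two classical facts}
\label{sec:prelim}

The hypothesis on capacity enters only through Fekete's inequality
\cite[Theorem~5.5.4]{Ransford1995}: if $K$ is compact and
$\caplog(K)\ge1$, then
\begin{equation}\label{eq:fekete}
 \max_K|q|\ge1\qquad\text{for every monic polynomial }q.
\end{equation}
In particular, such a set $K$ is infinite. Appendix~\ref{app:fekete}
recalls how \eqref{eq:fekete} follows from the definition of
transfinite diameter.

We also use Runge's theorem \cite[Theorem~13.7]{Rudin1987}: if
$E\subset\C$ is compact and $\C\setminus E$ is connected, then every
function holomorphic in a neighborhood of $E$ is a uniform limit of
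polynomials on $E$. We need it only for locally constant functions on
a finite union of disjoint rectangles.

\section{Large polynomials with a small product}
\label{sec:weights}

\begin{lemma}\label{lem:weights}
Let $S\subset\C$ be a closed square and let $\eta>0$. There are
polynomials $Q_1,\ldots,Q_N$ such that
\begin{align}
 0<|Q_1\cdots Q_N|&\le1\qquad\text{on }S,\label{eq:product}\\
 m\{z\in S:|Q_k(z)|<2\}&<\eta\qquad\text{for }k=1,\ldots,N.
 \label{eq:large}
\end{align}
\end{lemma}

\begin{proof}
Take $N\ge2$ with $2m(S)/(N+1)<\eta$. In $S$, choose pairwise disjoint
parallel closed rectangles $R_1,\ldots,R_N$, each of area
$m(S)/(N+1)$. Their union $E$ has connected complement, so Runge's
theorem provides polynomials $f_1,\ldots,f_N$ with
\[
 |f_k-3|<\frac1{2N}\quad\text{on }R_k,\qquad
 |f_k|<\frac1{2N}\quad\text{on }E\setminus R_k.
\]
Put $P_k=f_1+\cdots+f_N-Nf_k$. Then $P_1+\cdots+P_N=0$. On
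$E\setminus R_k$ we have $|f_1+\cdots+f_N-3|<\frac12$ and
$|Nf_k|<\frac12$, and hence $\Rea P_k>2$.

The entire function $e^{P_k}$ is bounded away from zero on $S$. Thus a
Taylor polynomial $Q_k$ of $\frac34e^{P_k}$ of sufficiently high order
satisfies
\[
 \tfrac12|e^{P_k}|\le|Q_k|\le|e^{P_k}|\qquad\text{on }S.
\]
Multiplying these inequalities gives \eqref{eq:product}. Moreover,
$|Q_k|>e^2/2>2$ on $E\setminus R_k$, and the rest of $S$ has area
$2m(S)/(N+1)<\eta$. This gives \eqref{eq:large}.
\end{proof}

\section{From a weight to a monic polynomial}
\label{sec:points}

\begin{lemma}\label{lem:points}
Let $K\subset\C$ be an infinite compact set, and let $Q$ be a
polynomial without zeros in $K$. Suppose that
\begin{equation}\label{eq:hyp}
 \max_K|q/Q|\ge1\qquad\text{for every monic polynomial }q.
\end{equation}
Then for each $n>\deg Q$ there are distinct points
$z_1,\ldots,z_n\in K$ for which $p(z)=\prod_{j=1}^n(z-z_j)$ satisfies
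\begin{equation}\label{eq:lagrange}
 |Q(z)|\le|p(z)|\sum_{j=1}^n\frac1{|z-z_j|}
 \qquad\text{for all }z\in\C\setminus\{z_1,\ldots,z_n\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $(z_1,\ldots,z_n)\in K^n$ to maximize the continuous function
\[
 \frac{\prod_{i<j}|z_i-z_j|}{\prod_{j}|Q(z_j)|}.
\]
The maximum is positive because $K$ is infinite, so the points are
distinct. Let $q_j(z)=\prod_{i\ne j}(z-z_i)$. Moving $z_j$ while
keeping the other points fixed shows that $|q_j/Q|$ attains its
maximum over $K$ at $z_j$. Since $q_j$ is monic, \eqref{eq:hyp} gives
$|Q(z_j)|\le|q_j(z_j)|$. As $\deg Q<n$, Lagrange interpolation yields
\[
 |Q(z)|=\biggl|\sum_{j=1}^n\frac{Q(z_j)}{q_j(z_j)}\,q_j(z)\biggr|
 \le\sum_{j=1}^n|q_j(z)|,
\]
which is \eqref{eq:lagrange}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:weights} with $\eta=a/2$ to a closed square $S$
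containing $\{|z|\le r+1\}$. Let $d\ge1$ be an upper bound for the
degrees of $Q_1,\ldots,Q_N$. For $n>d$, put
$s=\lfloor(n-1)/d\rfloor$, so that $\deg Q_k^s<n$ for every $k$.

At least one of the polynomials $Q_k^s$ satisfies \eqref{eq:hyp}.
Otherwise, for each $k$ there would be a monic polynomial $q_k$ with
$|q_k|<|Q_k|^s$ throughout $K$. By \eqref{eq:product}, the monic
polynomial $q_1\cdots q_N$ would then have modulus less than one
throughout $K$, contrary to \eqref{eq:fekete}. Fix such an index $k$,
and let $p(z)=\prod_{j=1}^n(z-z_j)$ be given by Lemma~\ref{lem:points}
with $Q=Q_k^s$.

Suppose that $|p(z)|\le1$. Then $z$ is within distance one of some
$z_j$, so $z\in S$. If also $|Q_k(z)|\ge2$, then \eqref{eq:lagrange}
shows that $\min_j|z-z_j|\le n2^{-s}$. Therefore $\{|p|\le1\}$ is
covered by the set in \eqref{eq:large} and $n$ closed disks of radius
$n2^{-s}$, and
\[
 m\{|p|\le1\}<\frac a2+\pi n^3\,4^{-\lfloor(n-1)/d\rfloor}.
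\]
The last term is less than $a/2$ for all large $n$. Since $d$ depends
only on $a$ and $r$, so does the threshold for $n$.
\end{proof}

\section{The vanishing question for closed sets}
\label{sec:closed}

Sets of large diameter are handled by using only two distinct zeros,
as in \cite[Example~2.1]{GR2026} and \cite[Proposition~7.2]{Tz2026}.
Together with Theorem~\ref{thm:main}, this answers the vanishing
question uniformly in the set.

\begin{corollary}\label{cor:closed}
As $n\to\infty$, one has $A_n(F)\to0$ uniformly over all closed
infinite sets $F\subset\C$ of transfinite diameter at least one. In
particular, $\vartheta(F)=0$ for each such set.
\end{corollary}

\begin{proof}
Given $a>0$, fix $D>2$ with $2\pi/(D-1)<a$. If $F$ has diameter at most
$D$, then it is compact and has a translate in $\{|z|\le D\}$.
Theorem~\ref{thm:main} gives $A_n(F)<a$ for $n\ge n_0(a,D)$.

Otherwise, take $u,v\in F$ with $|u-v|>D$, and for $n\ge2$ let
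$p(z)=(z-u)^{\lceil n/2\rceil}(z-v)^{\lfloor n/2\rfloor}$. Suppose that
$|p(z)|<1$. The distance $\delta$ from $z$ to the nearer of $u,v$ is
then less than one, so the distance to the other point exceeds $D-1$.
Let $\beta$ be the multiplicity of the farther zero. The nearer zero
has multiplicity at most $2\beta$, whence
$1>|p(z)|\ge\bigl(\delta^2(D-1)\bigr)^\beta$. Thus
$\delta^2<1/(D-1)$, and $A_n(F)\le2\pi/(D-1)<a$.
\end{proof}

\section{Further remarks}

Several ingredients have earlier sources. The use of an auxiliary
function that is large outside a set of small area is central to
\cite{Wagner1988,KLR2025,Tz2026}. The way we split a constant into $N$
pieces in Lemma~\ref{lem:weights} is modeled on the standard proof of
Day's theorem \cite{Day1940} that $L^p[0,1]$ has no nonzero continuous
linear functional when $0<p<1$. Weighted Fekete points and the bounds
on their Lagrange polynomials are classical; see
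\cite[Chapter~III]{SaffTotik1997}. The unweighted form of the
inequality $|q_j(z_j)|\ge|Q(z_j)|$ is the first step in the proof of
\cite[Theorem~3.1]{GR2026}.

The simplification relative to \cite{Tz2026} comes from two changes.
There the auxiliary function must have mean zero for the equilibrium
measure, which requires a corridor adapted to that measure. Here the
$N$ candidates depend only on a square and a tolerance, and
\eqref{eq:fekete} selects one of them. Next, Lemma~\ref{lem:points}
places the zeros on $K$ directly. It replaces the balayage formula,
the Harnack estimate, the perturbation, and the discretization in
\cite[Sections~2 and~4--6]{Tz2026}.

We have not estimated the degree $d$, so we obtain no explicit rate in
Corollary~\ref{cor:closed}. A uniform rate cannot be faster than
$1/\log n$, which is the exact order for the closed unit disk by
\cite[Theorem~1]{KLR2025} and \cite[Theorem~1.1]{Pendyala2026}.

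\appendix
\section{Fekete's inequality from the definition}
\label{app:fekete}

We include the classical argument for \eqref{eq:fekete}. The
transfinite diameter of a compact set $K$ is
\[
 \caplog(K)=\lim_{n\to\infty}V_n^{2/(n(n-1))},\qquad
 V_n=\max_{z_1,\ldots,z_n\in K}\prod_{i<j}|z_i-z_j|.
\]
The case $q=1$ of \eqref{eq:fekete} is trivial, so let $q$ be monic of
degree $d\ge1$. Put $M=\max_K|q|$ and $C=\max_K(1+|z|)^d$. For $n=ds$,
the polynomials $z^iq(z)^l$ with $0\le i<d$ and $0\le l<s$ are monic
and have degrees $0,1,\ldots,n-1$. By row operations, they may replace
the monomials in the Vandermonde determinant of order $n$. Expanding
the new determinant gives
\[
 V_n\le n!\,C^nM^{ds(s-1)/2}.
\]
Raising this to the power $2/(n(n-1))$ and letting $s\to\infty$, we get
$\caplog(K)\le M^{1/d}$. Hence $M\ge1$ whenever $\caplog(K)\ge1$.

\section*{AI assistance and review status}

This proof was found and written by Claude, an AI model. It has not
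been refereed or checked in a proof assistant.

\end{document}
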